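\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ini}{\operatorname{in}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Initial ideals of maximal minors via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conca, De Negri and Gorla showed that the maximal minors of a column-graded matrix of linear forms are a universal Gr\"obner basis, and that all the resulting initial ideals are radical and have a linear resolution. We give an elementary proof of their theorem and of its row-graded counterpart. Both come from one observation: a suitable substitution that kills a multigraded ideal bounds all of its initial ideals at once.
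\end{abstract}

\maketitle

\section*{Introduction}

A universal Gr\"obner basis of an ideal is a set of its elements whose initial terms generate the initial ideal, whatever the term order. The maximal minors of an $m\times n$ matrix of variables have this property, by work of Bernstein, Sturmfels and Zelevinsky \cite{BZ,SZ}. Another proof is due to Kalinin \cite{K}, and Boocher \cite{B} showed that all the initial ideals have the same Betti numbers as the ideal of minors.

Conca, De Negri and Gorla \cite{CDG1} derived these results quickly from the Eagon-Northcott complex. Their main theorem extends them to every matrix of linear forms in which different columns involve disjoint sets of variables. Its proof uses generic initial ideals, a rigidity theorem for radical Borel fixed ideals, an analysis of $S$-pairs and Alexander duality. They also treated the corresponding condition on the rows, assuming that the codimension is $n-m+1$. In \cite{CDG2} they removed that assumption by building the theory of Cartwright-Sturmfels ideals on the rigidity theorem. More recently, Huang and Larson \cite{HL} found a criterion for universal Gr\"obner bases in terms of multidegrees in a product of projective lines. Once the criterion is granted, the theorem of \cite{BZ,SZ} has a short proof, see \cite[Example 3.7]{ADK}.

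The purpose of this note is to prove the column-graded and the row-graded theorem in full with none of these tools. In Section \ref{bound} we show, by reading off a single coefficient, that certain substitutions which kill an ideal give an upper bound for all its initial ideals. For an ideal of maximal minors such a substitution only has to lower the rank of the matrix, so it is found by solving linear equations. A dimension count in degree $m$ alone then shows that the bound is attained. In particular, we never compute a Hilbert series or a syzygy of the minors. In Section \ref{col} we obtain in this way \cite[Thm.~3.2]{CDG1}, which contains Theorems 1.1 and 3.1 of that paper. In Section \ref{row} we obtain \cite[Thm.~4.1]{CDG1} in the stronger form of \cite{CDG2}. The rigidity theorem is neither used nor reproved.

Several ingredients come from earlier work. The idea of comparing many ideals with one fixed squarefree monomial ideal is that of \cite{CS,AST,CDG1}, and the monomial ideals used below are the generic initial ideals found in \cite{CDG1,CDG3}. Sturmfels and Sullivant \cite{SS} also obtain determinantal Gr\"obner bases from an upper bound on the initial ideal, and the criterion of \cite{HL} likewise rests on the variety having enough points. Finally, the first half of the proof of Lemma \ref{key} adapts the easy direction of the fundamental theorem of tropical geometry \cite[Sect.~3.2]{McS}: the leading coefficients of a zero of an ideal form a zero of an initial ideal.

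\section{A bound for all initial ideals}\label{bound}

Let $S=K[x_{ij} : 1\leq i\leq r,\ 1\leq j\leq n_i]$ be a polynomial ring over a field $K$, with all $n_i\geq 1$, multigraded by $\deg x_{ij}=e_i\in\ZZ^r$. We write $[I]_d$ for the component of total degree $d$ of an ideal $I$. The conclusions of Theorems \ref{colthm} and \ref{rowthm} descend along field extensions, so we take $K$ to be infinite. We quote two textbook facts.

\begin{itemize}
\item[(F1)] Let $J$ be an initial ideal of a multigraded ideal $I$. Then $I$ and $J$ have the same multigraded Hilbert series, $\beta_{i,a}(I)\leq\beta_{i,a}(J)$ for all $i\in\NN$ and $a\in\ZZ^r$, and $I$ is radical if $J$ is. See \cite[Sect.~8.3]{MS} and \cite[Sect.~3.3]{HH}.
\item[(F2)] Let $u_1,\dots,u_s$ be distinct monomials of the same total degree with \emph{linear quotients}, that is, each $(u_1,\dots,u_{k-1}):u_k$ is generated by variables, say by $\ell_k$ of them. Then the ideal $(u_1,\dots,u_s)$ has a linear resolution and projective dimension $\max_k \ell_k$. See \cite[Prop.~8.2.1, Cor.~8.2.2]{HH}.
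\end{itemize}

Fix distinct non-zero elements $\alpha_1,\alpha_2,\dots$ of $K$, and let $\gamma$ be the Vandermonde change of coordinates
$$\gamma(x_{ij})=x_{i1}+\alpha_jx_{i2}+\dots+\alpha_j^{n_i-1}x_{in_i}.$$
For a multigraded ideal $J$ set
$$\widehat J=\ini_{\mathrm{lex}}(\gamma(J)),$$
for a fixed lexicographic order in which $x_{i1}>x_{i2}>\cdots$ for every $i$. The operation $J\mapsto\widehat J$ preserves inclusions and Hilbert series. For $c\in\NN^r$ let $P_c$ be the ideal generated by the variables $x_{ij}$ with $j\leq c_i$. For a tuple $q=(q_1,\dots,q_r)$ of polynomials in $S[t]$ define a $K$-algebra map
$$\varphi_q:S\to S,\qquad \varphi_q(x_{ij})=q_i(\alpha_j)\,x_{ij}.$$

The following lemma is the key step. Note that its hypothesis involves no term order.

\begin{lemma}\label{key}
Let $I$ be a multigraded ideal and $c\in\NN^r$. Suppose that $\varphi_q(I)=0$, where $q_i\neq0$ and $\deg_t q_i\leq c_i$ for all $i$. Then $\widehat J\subseteq P_c$ for every initial ideal $J$ of $I$.
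\end{lemma}

\begin{proof}
Let $J=\ini_\prec(I)$. View $q_i$ as a polynomial in the $x$'s with coefficients in $K[t]$. Let $\mu_i$ be its largest monomial for $\prec$, and let $p_i(t)\neq0$ be the coefficient of $\mu_i$. Denote by $p$ the point with coordinates $x_{ij}=p_i(\alpha_j)\in K$. For a monomial $u$ of multidegree $a$, and with $\mu^a=\mu_1^{a_1}\cdots\mu_r^{a_r}$, we have
$$\varphi_q(u)=u(p)\,\mu^a u+(\text{terms smaller than }\mu^au).$$
So if $f\in I$ has multidegree $a$ and initial term $u$, then $u(p)$ is the coefficient of $\mu^au$ in $\varphi_q(f)=0$. Hence some variable dividing $u$ vanishes at $p$. This shows that
$$J\subseteq Q=(x_{ij} : p_i(\alpha_j)=0).$$

Let $d_i$ be the number of variables of degree $e_i$ in $Q$. Counting the roots of $p_i$ gives $d_i\leq c_i$. The images of these variables under $\gamma$ are $d_i$ linear forms, and their coefficients of $x_{i1},\dots,x_{id_i}$ form an invertible Vandermonde matrix. By Gaussian elimination $\widehat Q=P_d$. Therefore $\widehat J\subseteq P_d\subseteq P_c$.
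\end{proof}

To see that an upper bound is attained, it is enough to count generators.

\begin{lemma}\label{count}
Let $J$ be an initial ideal of a multigraded ideal $I$. Let $E$ be an ideal with a linear resolution, generated by at most $\dim_K[I]_m$ monomials of total degree $m$. If $\widehat J\subseteq E$, then $I$ and $J$ have the same multigraded Betti numbers as $E$. In particular, they are generated in total degree $m$ and have linear resolutions.
\end{lemma}

\begin{proof}
We have $\dim[\widehat J\,]_m=\dim[I]_m\geq\dim[E]_m$. Thus $\widehat J$ contains the generators of $E$, and $\widehat J=E$. By (F1),
$$\beta_{i,a}(I)\leq\beta_{i,a}(J)=\beta_{i,a}(\gamma(J))\leq\beta_{i,a}(E).$$
All these numbers vanish unless $i=|a|-m$, so they are determined by the Hilbert series, which is the same for $I$, $J$ and $E$.
\end{proof}

We will use that $\varphi_q$ acts on linear forms linearly in the coefficients of $q$. If $v$ is a vector of linear forms of degree $e_i$, let $v^{(k)}$ be the vector obtained from $v$ by replacing each $x_{ij}$ with $\alpha_j^kx_{ij}$. Thus $v^{(0)}=v$, and
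\begin{equation}\label{lin}
\varphi_q(v)=\sum_k q_{ik}\,v^{(k)}\qquad\text{if}\qquad q_i=\sum_k q_{ik}t^k,\quad q_{ik}\in S.
\end{equation}
Unless $K$ is specified, linear algebra with such vectors takes place over the fraction field $F$ of $S$. A homogeneous linear system with a non-zero solution over $F$ has one over $S$, by clearing denominators.

\section{Maximal minors of column-graded matrices}\label{col}

Let $m\leq n$ and $r=n$. An $m\times n$ matrix $L$ is \emph{column-graded} if, for each $i$, its $i$-th column has entries in $S_{e_i}$. We denote by $I_m(L)$ the ideal of maximal minors. We prove the following result of Conca, De Negri and Gorla \cite[Thm.~3.2]{CDG1}.

\begin{theorem}\label{colthm}
Let $L$ be a column-graded $m\times n$ matrix, let $I=I_m(L)$, and let $J$ be any initial ideal of $I$.
\begin{itemize}
\item[(a)] The initial terms of the non-zero maximal minors generate $J$. That is, these minors are a universal Gr\"obner basis of $I$.
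\item[(b)] The ideals $I$ and $J$ are radical.
\item[(c)] The ideals $I$ and $J$ have linear resolutions and the same multigraded Betti numbers.
\item[(d)] If $I\neq0$ and $L$ has no zero column, then $I$ and $J$ have projective dimension $n-m$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume $I\neq0$. Let $v_1,\dots,v_n$ be the columns of $L$, and let $\BB$ be the family of subsets of $\{1,\dots,n\}$ that index a basis of $F^m$, or equivalently a non-zero maximal minor. Set $y_i=x_{i1}$, $y_B=\prod_{i\in B}y_i$ and
$$E=(y_B : B\in\BB).$$
The non-zero minors have distinct multidegrees, so $\dim[I]_m=|\BB|$. We check the other two hypotheses of Lemma \ref{count}.

\smallskip
\emph{The inclusion $\widehat J\subseteq E$.} Let $u\notin E$ be a monomial, and set $A=\{i : y_i\mid u\}$. Then $A$ contains no member of $\BB$, so there is a non-zero $\lambda\in F^m$ with $\lambda\cdot v_i=0$ for all $i\in A$. For $i\in A$ take $q_i=1$. For $i\notin A$ take $q_i=a_i+b_it$, where $(a_i,b_i)\in S^2$ is a non-zero solution of the single equation
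$$a_i\,(\lambda\cdot v_i)+b_i\,(\lambda\cdot v_i^{(1)})=0.$$
By \eqref{lin}, every column of $\varphi_q(L)$ is orthogonal to $\lambda$, and so $\varphi_q(I)=0$. Lemma \ref{key} gives $\widehat J\subseteq(y_i : i\notin A)$. Hence $u\notin\widehat J$.

\smallskip
\emph{The ideal $E$ has linear quotients.} This is well known \cite{HT}, and we recall the argument. Order $\BB$ by increasing value of $\sum_{i\in B}2^i$. The colon ideal at $B$ is generated by the $y_{B'\setminus B}$ with $B'<B$. For such a $B'$, the largest element $i$ of the symmetric difference of $B$ and $B'$ lies in $B$. By basis exchange, $(B\setminus\{i\})\cup\{j\}\in\BB$ for some $j\in B'\setminus B$. This basis precedes $B$ because $j<i$. So $y_j$ lies in the colon ideal, and it divides $y_{B'\setminus B}$. The colon ideal is therefore generated by some of the $n-m$ variables $y_j$ with $j\notin B$.

\smallskip
Now (F2) and Lemma \ref{count} give (c), and show that $J$ is generated by the initial terms of the multihomogeneous elements of $[I]_m$. These elements are the scalar multiples of the minors, which proves (a). Their initial terms are squarefree, so (b) follows from (F1). For (d), let $B$ be the last member of $\BB$. Each $v_j$ with $j\notin B$ is non-zero, so it can be exchanged into $B$, and the resulting basis precedes $B$. Thus all $n-m$ variables occur in the last colon ideal. By (F2) the projective dimension of $E$, and hence that of $I$ and $J$, is $n-m$.
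\end{proof}

\begin{remark}
A matrix of variables is column-graded, so Theorem \ref{colthm} includes the results of \cite{BZ,SZ} and \cite{B} recalled in the introduction. The case $m=n=2$ already shows how one substitution serves every term order. With $v_i=(x_{i1},x_{i2})$ and $A=\{1\}$ one may take
$$q_1=1,\qquad q_2=(t-\alpha_2)\,x_{11}x_{22}-(t-\alpha_1)\,x_{12}x_{21}.$$
In the proof of Lemma \ref{key} the term order selects one of the two summands of $q_2$, and $Q$ is $(x_{22})$ or $(x_{21})$ accordingly.
\end{remark}

\section{Maximal minors of row-graded matrices}\label{row}

Let $m\leq n$ and $r=m$. An $m\times n$ matrix is \emph{row-graded} if, for each $i$, its $i$-th row has entries in $S_{e_i}$. All maximal minors now have the same multidegree, and a Gr\"obner basis may require linear combinations of them. The next result is \cite[Thm.~4.1]{CDG1} when the codimension is $n-m+1$, and is proved in \cite{CDG2} in general.

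\begin{theorem}\label{rowthm}
Let $L$ be a row-graded $m\times n$ matrix and let $I=I_m(L)$. Every initial ideal $J$ of $I$ is generated in multidegree $(1,\dots,1)$, so $I$ has a universal Gr\"obner basis consisting of forms of total degree $m$. The ideals $I$ and $J$ are radical, have linear resolutions, and have the same multigraded Betti numbers.
\end{theorem}

\begin{proof}
We may assume $I\neq0$. Let $v_1,\dots,v_m\in F^n$ be the rows of $L$, and let $\CC$ be the set of those $c\in\NN^m$ for which the vectors
$$v_i^{(k)},\qquad 1\leq i\leq m,\quad 0\leq k\leq c_i,$$
are linearly independent. (Similar index sets, built from generic bases of subspaces, are used in \cite{CT}.) The set $\CC$ is closed under lowering coordinates. For fixed $i$, all the $v_i^{(k)}$ lie in the span of the $n_i$ coefficient vectors of $x_{i1},\dots,x_{in_i}$ in $v_i$. Hence $c_i<n_i$ for $c\in\CC$, and we may set
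$$x_c=x_{1,c_1+1}\cdots x_{m,c_m+1},\qquad E=(x_c : c\in\CC).$$
Again we check the hypotheses of Lemma \ref{count}.

\smallskip
\emph{The inclusion $\widehat J\subseteq E$.} Let $u\notin E$ be a monomial, and choose each $c_i\leq n_i$ as large as possible subject to $u\notin P_c$. Then $c\notin\CC$, since otherwise $x_c$ would divide $u$. So there is a non-trivial relation
$$\sum_{i=1}^m\sum_{k=0}^{c_i}q_{ik}\,v_i^{(k)}=0,\qquad q_{ik}\in S.$$
Take $q_i=\sum_k q_{ik}t^k$ if this polynomial is non-zero, and $q_i=1$ otherwise. The first case occurs at least once, and by \eqref{lin} the corresponding rows of $\varphi_q(L)$ add up to zero. Thus $\varphi_q(I)=0$. Lemma \ref{key} gives $\widehat J\subseteq P_c$, and hence $u\notin\widehat J$.

\smallskip
\emph{The ideal $E$ has linear quotients.} Order $\CC$ by increasing $|c|$, breaking ties arbitrarily. If $b$ precedes $c$, then $b_i<c_i$ for some $i$, so $x_b\in P_c$. Since $P_c$ is prime and $x_c\notin P_c$, the colon ideal at $c$ is contained in $P_c$. Conversely, for $j\leq c_i$ the monomial $x_{ij}x_c$ is divisible by the earlier generator obtained by lowering $c_i$ to $j-1$. So the colon ideal is $P_c$.

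\smallskip
\emph{The inequality $|\CC|\leq\dim[I]_m$.} For $c\in\CC$ set
$$\omega_c=v_1^{(c_1)}\wedge\dots\wedge v_m^{(c_m)}\in\textstyle\bigwedge^mF^n.$$
The coordinates of $\omega_c$ are the images of the maximal minors of $L$ under the $K$-algebra map $x_{ij}\mapsto\alpha_j^{c_i}x_{ij}$. They therefore satisfy every $K$-linear relation among the minors. These relations cut out an $F$-subspace of dimension $\dim_K[I]_m$, so it suffices to show that the $\omega_c$ are linearly independent. Given a non-trivial relation among them, choose $c$ with non-zero coefficient and $|c|$ maximal. Multiply the relation by the wedge product of all the $v_i^{(k)}$ with $1\leq i\leq m$ and $0\leq k<c_i$. Every other $\omega_b$ in the relation is killed, because $b_i<c_i$ for some $i$. But $\omega_c$ is not killed, because $c\in\CC$. This is a contradiction.

\smallskip
By (F2) and Lemma \ref{count}, the ideals $I$ and $J$ have linear resolutions and the same multigraded Betti numbers as $E$. In particular $J$ is generated by monomials of multidegree $(1,\dots,1)$. These are squarefree, so $J$ is radical, and by (F1) so is $I$.
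\end{proof}

\begin{thebibliography}{CDG3}

\bibitem[AST]{AST} C.~Aholt, B.~Sturmfels, R.~Thomas, \emph{A Hilbert scheme in computer vision}, Canad. J. Math. 65 (2013), 961--988.

\bibitem[ADK]{ADK} C.~Alstad, T.~Duff, M.~Katzman, \emph{Segre-determinantal loci and the image variety for three flatland cameras}, arXiv:2606.31965.

\bibitem[BZ]{BZ} D.~Bernstein, A.~Zelevinsky, \emph{Combinatorics of maximal minors}, J. Algebraic Combin. 2 (1993), 111--121.

\bibitem[B]{B} A.~Boocher, \emph{Free resolutions and sparse determinantal ideals}, Math. Res. Lett. 19 (2012), 805--821.

\bibitem[CS]{CS} D.~Cartwright, B.~Sturmfels, \emph{The Hilbert scheme of the diagonal in a product of projective spaces}, Int. Math. Res. Not. 2010, no.~9, 1741--1771.

\bibitem[CDG1]{CDG1} A.~Conca, E.~De Negri, E.~Gorla, \emph{Universal Gr\"obner bases for maximal minors}, Int. Math. Res. Not. 2015, no.~11, 3245--3262. Theorem numbers refer to arXiv:1302.4461.

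\bibitem[CDG2]{CDG2} A.~Conca, E.~De Negri, E.~Gorla, \emph{Universal Gr\"obner bases and Cartwright-Sturmfels ideals}, arXiv:1608.08942.

\bibitem[CDG3]{CDG3} A.~Conca, E.~De Negri, E.~Gorla, \emph{Multigraded generic initial ideals of determinantal ideals}, arXiv:1608.08944.

\bibitem[CT]{CT} A.~Conca, M.~C.~Tsakiris, \emph{Resolution of ideals associated to subspace arrangements}, arXiv:1910.01955.

\bibitem[HH]{HH} J.~Herzog, T.~Hibi, \emph{Monomial ideals}, Graduate Texts in Mathematics 260, Springer, 2011.

\bibitem[HT]{HT} J.~Herzog, Y.~Takayama, \emph{Resolutions by mapping cones}, Homology Homotopy Appl. 4 (2002), 277--294.

\bibitem[HL]{HL} D.~Huang, M.~Larson, \emph{Fine multidegrees, universal Gr\"obner bases, and matrix Schubert varieties}, arXiv:2410.02135.

\bibitem[K]{K} M.~Y.~Kalinin, \emph{Universal and comprehensive Gr\"obner bases of the classical determinantal ideal}, J. Math. Sci. (N.Y.) 168 (2010), 385--389.

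\bibitem[McS]{McS} D.~Maclagan, B.~Sturmfels, \emph{Introduction to tropical geometry}, Graduate Studies in Mathematics 161, Amer. Math. Soc., 2015.

\bibitem[MS]{MS} E.~Miller, B.~Sturmfels, \emph{Combinatorial commutative algebra}, Graduate Texts in Mathematics 227, Springer, 2005.

\bibitem[SS]{SS} B.~Sturmfels, S.~Sullivant, \emph{Combinatorial secant varieties}, Pure Appl. Math. Q. 2 (2006), 867--891.

\bibitem[SZ]{SZ} B.~Sturmfels, A.~Zelevinsky, \emph{Maximal minors and their leading terms}, Adv. Math. 98 (1993), 65--112.

\end{thebibliography}

\end{document}
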